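# The relativistic Boltzmann equation with polynomial tails: exponential relaxation far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relativistic Boltzmann equation with cutoff hard cross sections $g^ab(\cos\theta)$, $0\le a<2$, a class that contains hard balls. We prove that every spatially homogeneous solution with a finite moment of some order $k>1$ converges exponentially fast to its Jüttner equilibrium. The order $k=1$ is that of the energy, and no bound on the entropy or the amplitude is assumed. For $a>0$, every rate below the linear spectral gap is reached, with a constant that depends on the datum only through its conserved quantities. For $a=0$, the moment condition is also necessary. On the torus we construct global, exponentially relaxing solutions in $L^1_pL^\infty_x((p^0)^k)$, $k>1$, near every homogeneous datum. For $a=0$ we also treat data of any size with a short enough period. The proof adapts the Povzner splitting of Gualdani–Mischler–Mouhot and Briant–Daus to the hyperbolic geometry of the mass shell.

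## 1. Introduction

This article proves exponential relaxation for the relativistic Boltzmann equation with large data that decay only polynomially in momentum. The natural bounds for this equation are those on the number of particles and on the energy, which are the moments of order $0$ and $1$. We need one moment of any order $k>1$.

With the rest mass and the speed of light equal to $1$, the equation on $\mathbb R^+\times\mathbb T^3\times\mathbb R^3$, $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, is
$$\partial_tF+\hat p\cdot\nabla_xF=Q(F,F),\qquad F(0)=F_0,\tag{1.1}$$
where $p^0=\sqrt{1+|p|^2}$ and $\hat p=p/p^0$. Write $\mathbf p=(p^0,p)$ and
$$\langle\mathbf p,\mathbf q\rangle=p^0q^0-p\cdot q,\qquad g^2=2(\langle\mathbf p,\mathbf q\rangle-1),\qquad s=g^2+4 .$$
The collision operator is
$$Q(F,F)(p)=\int_{\mathbb R^3\times\mathbb S^2}\frac{g\sqrt s}{p^0q^0}\,\sigma(g,\theta)\,[F'F'_*-FF_*]\,d\omega\,dq,$$
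with $F_*=F(q)$, $F'=F(p')$ and $F'_*=F(q')$. If $\Lambda$ is the pure boost sending $(1,0)$ to $(\mathbf p+\mathbf q)/\sqrt s$, then
$$\mathbf p'=\Lambda\big(\tfrac{\sqrt s}2,\tfrac g2\omega\big),\qquad \mathbf q'=\Lambda\big(\tfrac{\sqrt s}2,-\tfrac g2\omega\big).\tag{1.2}$$
For $p\ne q$ we have $\cos\theta=\omega\cdot\omega_0$, where $\omega_0$ is the direction for which $p'=p$. See [9, 24] for this formulation.

### 1.1. Equilibria and the question of relaxation

Since $\mathbf p'+\mathbf q'=\mathbf p+\mathbf q$, the equation conserves
$$\mathcal M(F)=\int_{\mathbb T^3\times\mathbb R^3}F\,(1,p,p^0)\,dp\,dx=(N,P,E).$$
Its equilibria are the Jüttner distributions $J=\exp(\alpha-\langle\boldsymbol\beta,\mathbf p\rangle)$, with $\boldsymbol\beta$ future timelike.

Two such functions with the same $\mathcal M$ coincide, because $\int(J_1-J_2)\log(J_1/J_2)=0$. Moreover $(\alpha,\boldsymbol\beta)\mapsto\mathcal M(J)$ is a local diffeomorphism: up to signs, its differential is the Gram matrix of $1,p,p^0$ in $L^2(J)$.

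We ask how fast a solution approaches the equilibrium with the same conserved quantities, when it starts far from it.

### 1.2. Notation and assumptions on the cross section

We assume throughout:

- **(H1)** $\sigma(g,\theta)=g^ab(\cos\theta)$ with $0\le a<2$.
- **(H2)** $b$ is continuous on $[-1,1]$ and positive on $(-1,1)$.

Hard balls correspond to $a=0$ and constant $b$. Replacing $b$ by its even part does not change $Q(F,F)$, and a constant factor can be absorbed in $F$. So we take $b$ even with $\int b\,d\omega=1$. Set
$$\gamma=\frac a2\in[0,1),\qquad B(p,q)=\frac{g^{1+a}\sqrt s}{p^0q^0}.$$

The measure $Bb\,d\omega\,dq\,dp$ is invariant under the exchange of the two particles, and under the exchange of incoming and outgoing momenta [9, 24]. We define
$$\int Q^+(f,h)\varphi\,dp=\int Bb\,f(p)h(q)\varphi(p')\,d\omega\,dq\,dp,\qquad \nu_f=\int Bf_*\,dq,$$
$$Q(f,h)=Q^+(f,h)-\tfrac12(f\nu_h+h\nu_f).$$
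Both $Q^+$ and $Q$ are symmetric. The definition of $Q^+$ makes sense for measures. For functions it is equivalent to $Q^+(f,h)=\int Bb\,f'h'_*\,d\omega\,dq$.

**Function spaces.** Let $w_k=(p^0)^k$ and $h^\sharp(p)=\operatorname{ess\,sup}_x|h(x,p)|$. The space $X_k=L^1_pL^\infty_x(w_k)$ has the norm
$$\|h\|_k=\int h^\sharp w_k\,dp .$$
Its subspace $L^1(w_k\,dp;C(\mathbb T^3))$ is denoted by $X^c_k$, and its subspace of functions independent of $x$ by $L^1_k$. On a time interval starting at $0$, we set
$$\mathcal N_\lambda(h)=\sup_te^{\lambda t}\|h(t)\|_k+\int e^{\lambda t}\|h(t)\|_{k+\gamma}\,dt,$$
$$\mathcal I_\lambda(h_0,\Sigma)=\|h_0\|_k+\int e^{\lambda t}\|\Sigma(t)\|_k\,dt .$$
A *solution* of (1.1), or of one of the linear equations below, has $\mathcal N_0$ finite on bounded intervals and satisfies the equation integrated along the lines $x+t\hat p$.

**The spectral gap.** Given $J$, let $Lh=2Q(J,h)$. For polynomially bounded $\varphi$, the symmetries above give
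$$-\int\varphi\,L(J\bar\varphi)\,dp=\mathcal D(\varphi):=\frac14\int BbJJ_*\,|\varphi'+\varphi'_*-\varphi-\varphi_*|^2 .\tag{1.3}$$
The gap $\lambda_*(J)$ is the infimum of $\mathcal D(\varphi)/\int J|\varphi|^2$ over such $\varphi\neq0$ orthogonal to $1,p,p^0$ in $L^2(J)$. It is known to be positive [11, 23].

### 1.3. What is new

To our knowledge, no rate of convergence was known for large solutions of (1.1), even homogeneous ones. We obtain an exponential rate without entropy or pointwise assumptions, and for $a=0$ we identify exactly the data for which it holds. We also obtain a perturbative theory with polynomial tails, and global solutions on the torus whose relative entropy may be arbitrarily large.

### 1.4. State of the art and strategy

Near equilibrium, Glassey and Strauss [13] constructed global, exponentially decaying solutions on the torus, building on the linear theory of Dudyński and Ekiel-Jeżewska [11]. Later work covers soft cross sections [23], large amplitudes with small entropy [29], and kernels without cutoff [15]. In these papers the perturbation is measured against $\sqrt J$, so it decays exponentially in $p$. The massless equation, which we do not consider, is treated in [17, 25].

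Far from equilibrium, Andréasson [2] proved strong $L^1$ convergence of renormalized solutions, without a rate. Strain and Yun [26] developed the homogeneous Cauchy theory and its moment estimates. The closest result to ours is that of Jang, Strain and Yun [16]. They propagate pointwise upper bounds for homogeneous solutions and deduce convergence to equilibrium, again without a rate.

In the Newtonian case, exponential relaxation of homogeneous solutions is due to Arkeryd [3], with optimal rates by Mouhot [20] and Lu and Mouhot [18]. Weakly inhomogeneous data were treated by Arkeryd, Esposito and Pulvirenti [4]. Gualdani, Mischler and Mouhot [14] developed the theory in $L^1_vL^\infty_x$ with polynomial weights. Briant and Daus [6] extended it to mixtures with different masses.

We take our main idea from [14] and [6]. In a polynomially weighted $L^1$ norm, a Povzner inequality makes the contribution of large momenta strictly smaller than the collision frequency. What remains is regularizing. The proof has four steps.

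**Step 1: The geometry of collisions.** Following [5, 6], we derive the Povzner inequality from the fractions of energy carried by the outgoing particles. Relativistic Povzner inequalities first appeared in [26]. We then view collisions as spheres in hyperbolic space and bound the iterated gain term pointwise. Its Newtonian ancestors are in [7, 1, 18, 19], and related hypersurface estimates are in [16].

**Step 2: The linear equation.** The splitting and Vidav's iterated Duhamel formula [27] reduce the decay of the semigroup to the location of finitely many eigenvalues. Dual eigenfunctions grow polynomially, so (1.3) applies to them. Unlike [6, 14], we need no preliminary theory with Maxwellian weights.

**Step 3: The perturbative regime.** Fixed point arguments give global solutions near equilibrium and local solutions near any homogeneous state.

**Step 4: Large data.** The homogeneous flow has a compact attractor made of locally bounded functions. The entropy is finite on this set, even if it is infinite along the original solution. The H-theorem then reduces the attractor to one point.

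### 1.5. Organisation of the paper

Section 2 states the results, and Section 3 collects the estimates on $Q$. Sections 4 and 5 carry out Steps 2 and 3. Sections 6 and 7 treat large homogeneous and inhomogeneous data.

## 2. Main results

We begin with the linear equation
$$\partial_th+\hat p\cdot\nabla_xh=Lh+\Sigma,\qquad h(0)=h_0.\tag{2.1}$$

**Theorem 2.1.** *Let $J$ be a Jüttner distribution and $k>1$. For every small enough $\lambda>0$ there is $C$ with the following property. If $\mathcal M(h_0)=0$ and $\mathcal M(\Sigma(t))=0$ for almost every $t$, then the solution of (2.1) satisfies*
$$\mathcal N_\lambda(h)\le C\,\mathcal I_\lambda(h_0,\Sigma).$$
*If $a>0$ and the data do not depend on $x$, this holds for every $\lambda\in(0,\lambda_*(J))$.*

Our main result concerns homogeneous solutions of any size.

**Theorem 2.2.** *Let $k>1$ and $0\le f_0\in L^1_k$, $f_0\neq0$. Then (1.1) has a unique global solution $f$, and there is a Jüttner distribution $J$ with $\mathcal M(J)=\mathcal M(f_0)$.*

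1. *There are $C,\lambda>0$ such that $\|f(t)-J\|_k\le Ce^{-\lambda t}$ for all $t\ge0$. They depend on $f_0$ only through $\mathcal M(f_0)$ and an upper bound for $\|f_0\|_k$.*
2. *Let $a>0$. For all $\ell\ge1$ and $\lambda\in(0,\lambda_*(J))$,*
$$\|f(t)-J\|_\ell\le Ce^{-\lambda t}\qquad(t\ge1),$$
*where $C$ depends only on $\sigma$, $\ell$, $\lambda$ and $\mathcal M(f_0)$.*

*Conversely, let $a=0$ and $0\le f_0\in L^1_1$. If the solution converges exponentially fast in $L^1_1$ to a Jüttner distribution, then $f_0\in L^1_k$ for some $k>1$.*

On the torus we prove the following.

**Theorem 2.3.** *Let $k>1$. In each case below, (1.1) has a unique global solution. It is nonnegative and satisfies*
$$\|F(t)-J\|_k\le Ce^{-\lambda t},\qquad \mathcal M(J)=\mathcal M(F_0),$$
*for a Jüttner distribution $J$ and some $C,\lambda>0$.*

1. *$F_0\ge0$ and $\|F_0-\bar J\|_k\le\eta$, where $\bar J$ is any Jüttner distribution and $\eta=\eta(\bar J,k)>0$. In this case $C\le C'(\bar J,k)\|F_0-J\|_k$.*
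2. *$F_0\ge0$ and $\|F_0-\bar f_0\|_k\le\eta$, where $0\le\bar f_0\in L^1_k$ is any nonzero function and $\eta=\eta(\bar f_0,k)>0$.*
3. *$a=0$ and $F_0(x,p)=W(nx,p)$, where $0\le W\in X^c_k$ is any nonzero function and the integer $n$ is larger than some $n_0(W,k)$.*

**Remark 2.4.**

(1) The scaling $F\mapsto n^{-1}F(t/n,x/n,p)$ turns the third case into the datum $W/n$. Thus every profile gives a global solution once the gas is dilute enough.

(2) The converse in Theorem 2.2 is analogous to the slow convergence found by Carlen and Lu [8] for Maxwell molecules.

(3) The constants come from compactness arguments and are not explicit. We do not treat $a\notin[0,2)$, nor the endpoint $k=1$ when $a>0$.

## 3. First properties of the collision operator

### 3.1. Bounds on the kernel and a Povzner inequality

**Lemma 3.1.** *For all $p,q$,*
$$B\le4g^a\le16(p^0q^0)^\gamma,\qquad g\ge\frac{|p-q|}{\sqrt{p^0q^0}} .\tag{3.1}$$
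*For each $R\geq1$ there is $c_R>0$ such that*
$$B(p,q)\ge c_Rw_\gamma(p)\qquad\text{if }q^0\le R,\ p^0\ge4R.\tag{3.2}$$

*Proof.* From $1+|p||q|\le p^0q^0$ we get $g^2\le s\le4p^0q^0$, which gives the upper bounds. The lower bound on $g$ follows from
$$\frac{g^2}2=\frac{|p-q|^2+|p\times q|^2}{p^0q^0+1+p\cdot q}.$$
Finally, $\langle\mathbf p,\mathbf q\rangle\ge p^0(q^0-|q|)\ge p^0/(2q^0)$. In the region of (3.2) this gives $g^2\ge p^0/(2R)$, and $B\ge g^{2+a}/(p^0R)$. ∎

If $0\le G\in L^1_\gamma$ and $G\ne0$, then $\nu_G$ is continuous and positive. Hence
$$c\,w_\gamma\le\nu_G\le16\|G\|_\gamma w_\gamma\tag{3.3}$$
for some $c>0$.

Since $|Q^+(f,h)|\le Q^+(f^\sharp,h^\sharp)$ and $p'^0\le p^0+q^0$, we also have
$$\|Q(f,h)\|_k\le C\big(\|f\|_{k+\gamma}\|h\|_\gamma+\|f\|_\gamma\|h\|_{k+\gamma}\big).\tag{3.4}$$
The same bound holds for the gain and loss terms separately. For $k\ge1$ and $\lambda\ge0$ it follows that
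$$\int e^{\lambda t}\|Q(f,h)\|_k\,dt\le C_Q\,\mathcal N_\lambda(f)\,\mathcal N_\lambda(h).\tag{3.5}$$

**Lemma 3.2 (Povzner inequality).** *For each $k>1$ there is $\kappa_k<1$ such that*
$$\int_{\mathbb S^2}b\,\big[(p'^0)^k+(q'^0)^k\big]\,d\omega\le\kappa_k(p^0+q^0)^k .$$

*Proof.* By (1.2),
$$p'^0=\frac{p^0+q^0}2+\frac{g}{2\sqrt s}\,\omega\cdot(p+q).$$
So the outgoing particles carry the fractions $(1\pm r\,\omega\cdot e)/2$ of the energy, with $e\in\mathbb S^2$ and $0\le r<1$.

The function $\psi(y)=(\frac{1+y}2)^k+(\frac{1-y}2)^k$ is even, increases with $|y|$, and is less than $1$ on $(-1,1)$. We may therefore take
$$\kappa_k=\max_{e,\omega_0\in\mathbb S^2}\int b(\omega\cdot\omega_0)\,\psi(\omega\cdot e)\,d\omega<1 .\qquad∎$$

### 3.2. Regularizing effects of the gain term

The mass shell is the hyperbolic space $\mathbb H^3$. Its distance satisfies $\cosh d(p,q)=\langle\mathbf p,\mathbf q\rangle$, and its volume is $dp/p^0$. By (1.2), $p'$ and $q'$ are antipodal points of the geodesic sphere with diameter $[p,q]$. We call it the *collision sphere* of $p$ and $q$. Its radius $r$ satisfies $2\sinh r=g$, and $d\omega/4\pi$ is its uniform probability measure.

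**Lemma 3.3.** *Let $\mu$ be the uniform probability measure on a geodesic sphere of radius $r>0$ contained in $\{p^0\le M\}$. Then $Q^+(\mu,\delta_q)$ has a density, and*
$$Q^+(\mu,\delta_q)(p')\le\frac{C(Mq^0)^\gamma}{\sinh r}\Big(1+\frac1{|p'-q|}\Big).$$
*Consequently*
$$Q^+\big(Q^+(\delta_{p_1},\delta_{p_2}),\delta_q\big)(p')\le C(p_1^0p_2^0)^{2\gamma}(q^0)^\gamma\Big(1+\frac1{|p'-q|}\Big).\tag{3.6}$$
*Both statements remain true with $b$ replaced by $1$.*

*Proof.* Since $b$ is bounded, it suffices to treat $b=1$. Let $0\le\varphi\in C_c(\mathbb R^3)$ and $p\ne q$.

Use polar coordinates $(\rho,\omega)$ about the midpoint of $[p,q]$, and put $y=\langle\mathbf p',\mathbf p+\mathbf q\rangle=\sqrt s\cosh\rho$. Then $dp'/p'^0=s^{-1/2}\sinh\rho\,dy\,d\omega$. The collision sphere is $\{y=s/2\}$, and $s/2=\langle\mathbf q,\mathbf p+\mathbf q\rangle$. Therefore
$$B\int\varphi(p')\,d\omega=\frac{2g^as}{p^0q^0}\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int\varphi(p')\,\mathbf 1_{|\langle\mathbf p'-\mathbf q,\,\mathbf p+\mathbf q\rangle|<\varepsilon}\,\frac{dp'}{p'^0}.$$
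On the support of $\mu$, the prefactor is at most $C(Mq^0)^\gamma$.

Fix $p'\ne q$. The vector $\mathbf n=\mathbf p'-\mathbf q$ satisfies $\langle\mathbf n,\mathbf n\rangle=-g(p',q)^2$. Its spatial part thus has length at least $g(p',q)$ in every frame. Work in the rest frame of the centre of $\mu$. There $\langle\mathbf n,\mathbf p\rangle$ is uniformly distributed under $\mu$ on an interval of length at least $2g(p',q)\sinh r$.

We integrate against $d\mu(p)$ and use Fatou's lemma and Fubini's theorem. This bounds the density by $C(Mq^0)^\gamma/(p'^0g(p',q)\sinh r)$. By (3.1) and $q^0\le p'^0+|p'-q|$,
$$\frac1{p'^0g(p',q)}\le\frac{\sqrt{1+|p'-q|}}{|p'-q|}\le1+\frac1{|p'-q|}.$$
This proves the first claim.

For (3.6), take for $\mu$ the uniform measure on the collision sphere of $p_1$ and $p_2$. Then $M\le2p_1^0p_2^0$ and $B(p_1,p_2)/\sinh r\le C(p_1^0p_2^0)^\gamma$. ∎

**Lemma 3.4.**

1. *If $G\in\bigcap_\ell L^1_\ell$, then $p\mapsto Q^+(\delta_p,G)$ is continuous from $\mathbb R^3$ to every $L^1_\ell$.*
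2. *Give $C(\mathbb R^3;[0,1])$ the topology of locally uniform convergence. The map*
$$(p_1,p_2,q,e)\mapsto Q^+\big(e\,Q^+(\delta_{p_1},\delta_{p_2}),\delta_q\big)$$
*is continuous from $\mathbb R^9\times C(\mathbb R^3;[0,1])$ to $L^1$.*

*Proof.* We use the following principle. Let $O$ be an open set of full measure in a manifold. Let $\Phi:O\to\mathbb R^3$ be smooth and such that preimages of null sets are null. If $\Phi_n\to\Phi$ in $C^1_{\rm loc}(O)$ and $\rho_n\to\rho$ in $L^1$, then $(\Phi_n)_\#\rho_n\to\Phi_\#\rho$ in total variation.

Indeed, Sard's theorem and the hypothesis on $\Phi$ show that almost every point of $O$ is regular. Push-forward does not increase total variation. So we may assume that $\rho_n=\rho$ is continuous and supported near one regular point. There, adding the same coordinate functions to $\Phi_n$ and to $\Phi$ gives diffeomorphisms that converge in $C^1$. The images of $\rho$ under them converge uniformly, by the change of variables formula. It remains to integrate out the added coordinates.

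For the first claim, take $\Phi(q,\omega)=p'$ on $O=\{q\ne p\}\times\mathbb S^2$, and $\rho=BbG_*$. Preimages of null sets are null, by Lemma 3.3 with $b=1$ and polar coordinates in $q$. This gives continuity in $L^1$. Moments of all orders are bounded locally uniformly in $p$, so continuity holds in $L^1_\ell$.

For the second claim, the total mass tends to $0$ when $p_1-p_2\to0$. When $p_1\ne p_2$, let $\Phi(\omega_1,\omega_2)$ be the momentum after the two collisions. It is smooth where the intermediate momentum differs from $q$. Preimages of null sets are null by (3.6) with $b=1$. The weights converge boundedly and almost everywhere, so the principle applies. ∎

### 3.3. Collision invariants and equilibria

The next lemma is classical [2, 9]. We include a proof in the generality that we need.

**Lemma 3.5.**

1. *If $\varphi\in L^1_{\rm loc}$ and $\varphi'+\varphi'_*=\varphi+\varphi_*$ almost everywhere, then $\varphi$ is a linear combination of $1,p,p^0$.*
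2. *If $0\le f\in L^1_1$, $f\ne0$, and $f'f'_*=ff_*$ almost everywhere, then $f$ is a Jüttner distribution.*

*Proof.* The first condition is Lorentz invariant. By convolution on the Lorentz group, we may assume that $\varphi$ is smooth.

For each $c\in\mathbb H^3$, the sum $\varphi(\exp_c(r\omega))+\varphi(\exp_c(-r\omega))$ does not depend on $\omega$. Hence the Riemannian Hessian of $\varphi$ equals a function $m$ times the metric. The identity $\operatorname{div}\operatorname{Hess}\varphi=d\Delta\varphi-2\,d\varphi$ on $\mathbb H^3$ gives $dm=d\varphi$. So $m=\varphi-\alpha$ for a constant $\alpha$, and $m''=m$ along unit speed geodesics.

Such a function is determined by its value and gradient at one point. The functions $\langle\boldsymbol\beta,\mathbf p\rangle$ solve the same equation and realize all these data. This proves the first claim.

For the second claim, we first show that $Q^+(f,f)$ is lower semicontinuous. If $f$ is bounded with compact support, approximate it almost everywhere by continuous functions $f_n$ with a common bound and a common compact support. For some ball $U$,
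$$|Q^+(f_n,f_n)-Q^+(f,f)|(p)\le C\int|f_n-f|\,Q^+(\delta_p,\mathbf 1_U).$$
By Lemma 3.4, the right side tends to $0$ locally uniformly in $p$. So $Q^+(f,f)$ is continuous in this case, and monotone convergence gives the general statement.

Now $f=Q^+(f,f)/\nu_f$ almost everywhere. We choose this representative. It does not change $Q^+(f,f)$ at any point, again by Lemma 3.4. The set $S=\{f>0\}$ is then open and nonempty. Since $Bb>0$ almost everywhere, $S$ contains the collision sphere of any two of its points.

Suppose that the largest open ball in $S$ about some point has finite radius $\rho$. Take a ray from the centre, and a chord of half-length $l$ orthogonal to it, whose midpoint lies on the ray at distance $d$. Its endpoints lie in the ball if $\cosh d\cosh l<\cosh\rho$. Its collision sphere meets the ray at distance $d+l$. These values of $d+l$ fill an interval $(0,\rho')$ with $\rho'>\rho$, a contradiction.

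Thus $f$ is locally bounded below, and $\log f\in L^1_{\rm loc}$. The first claim and the integrability of $f$ conclude the proof. ∎

## 4. $L^1_pL^\infty_x$ theory for the linear part with polynomial weight

This section proves Theorem 2.1. The splitting is stated for a general background, as we shall need it again in Section 5.

### 4.1. Decomposition of the linear operator

Let $0\le G\in\bigcap_\ell L^1_\ell$ satisfy $\nu:=\nu_G\ge cw_\gamma$, and put $\nu_0=\inf\nu$. Write
$$2Q(G,h)=Kh-\nu h,\qquad Kh=2Q^+(G,h)-G\nu_h .$$
By Lemma 3.4, $K$ is an integral operator in $p$, and its kernel $p\mapsto K\delta_p$ is continuous with values in each $L^1_\ell$. We split
$$K=A+K_R,\qquad Ah=K(\mathbf 1_{p^0\le R}\,h).$$
The operator $A$ is bounded from $X_k$ to $X_{k+\gamma}$.

**Lemma 4.1.** *Let $k>1$. Assume that $\lambda\ge0$ is small enough, or that $a>0$ and $0\le\lambda<\nu_0$. For $R$ large, the problem*
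$$\partial_th+\hat p\cdot\nabla_xh+\nu h=K_Rh+\Sigma,\qquad h(0)=h_0,\tag{4.1}$$
*has a unique solution on any time interval, and*
$$\mathcal N_\lambda(h)\le C_0\,\mathcal I_\lambda(h_0,\Sigma).\tag{4.2}$$
*The constant does not depend on the interval. For $\lambda=0$ it depends on $G$ only through $c$.*

*Proof.* Fix $\kappa_k<\kappa<\kappa'<1$. By Lemma 3.2 and $(p^0+q^0)^k\le(1+\varepsilon)w_k(p)+C_\varepsilon w_k(q)$,
$$\|K\delta_p\|_k\le(1+\varepsilon)\kappa_k\,\nu(p)w_k(p)+C_\varepsilon\|G\|_{k+\gamma}\,w_\gamma(p).$$
For $\varepsilon$ small and $R$ large, this is at most $\kappa\nu w_k$ on $\{p^0>R\}$.

On that set we also arrange that $\kappa\nu\le\kappa'(\nu-\lambda)$. This holds if $\lambda\le(1-\kappa/\kappa')\nu_0$. If $a>0$, it holds for any $\lambda$ once $R$ is large, since $\nu\to\infty$. Thus
$$\|K_Ru\|_k\le\kappa'\|(\nu-\lambda)u\|_k .$$

Let $T(t)h=e^{-\nu t}h(x-t\hat p,p)$ and $u=T(t)h_0+\int_0^tT(t-t')\Sigma(t')\,dt'$. Then
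$$u^\sharp(t)\le e^{-\nu t}h_0^\sharp+\int_0^te^{-\nu(t-t')}\Sigma^\sharp(t')\,dt'.$$
Both $\sup_te^{\lambda t}\|u\|_k$ and $\int e^{\lambda t}\|(\nu-\lambda)u\|_k\,dt$ are therefore at most $\mathcal I_\lambda(h_0,\Sigma)$.

For $h_0=0$, the map $\Sigma\mapsto K_Ru$ consequently has norm at most $\kappa'$ for the norm $\int e^{\lambda t}\|\cdot\|_k\,dt$. A Neumann series solves (4.1). The bound $\nu-\lambda\ge(1-\lambda/\nu_0)cw_\gamma$ gives (4.2). ∎

### 4.2. Decay of the semigroup

We use two published facts.

- A strong integral, over a set of finite measure, of a bounded strongly measurable family of compact operators is compact [28].
- For a strongly continuous semigroup, the growth bound is the maximum of the essential growth bound $\omega_{\rm ess}$ and the spectral bound of the generator. Each half-plane $\operatorname{Re}z\ge w>\omega_{\rm ess}$ contains finitely many spectral values, and the associated spectral projection has finite rank [12, Corollary IV.2.11].

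*Proof of Theorem 2.1.* Take $G=J$ and a rate $\lambda_0>0$ allowed by Lemma 4.1. Since $A$ is bounded, (4.2) and iteration on short intervals solve (2.1).

Let $U(t)$ and $S(t)$ be the solution operators of (4.1) and (2.1) with $\Sigma=0$. By their construction, they are strongly continuous semigroups on $X^c_k$, and also on $X^c_{k+\gamma}$. Moreover $\|U(t)\|\le C_0e^{-\lambda_0t}$. We complexify these spaces.

**Step 1: Compactness.** We claim that $AT(t)A$ and $K_RT(t)A$ are compact on $X^c_k$ for $t>0$.

By continuity of its kernel, $A$ is a norm limit, from $X^c_k$ to $X^c_{k+\gamma}$, of finite sums of operators
$$h\mapsto\phi(p)\int\psi(q)h(x,q)\,dq,\qquad\phi\in C_c,\ \psi\in L^\infty .$$
The outer factor, $A$ or $K_R$, can be approximated in the same way on functions supported in $\operatorname{supp}\phi$. It therefore suffices to consider
$$m\mapsto\int\chi(q)\,m(x-t\hat q)\,dq,\qquad\chi\in L^1 .$$
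The map $q\mapsto t\hat q$ is a diffeomorphism onto a ball. So this operator is a convolution with a function in $L^1(\mathbb T^3)$, and it is compact on $C(\mathbb T^3)$. The claim follows.

The formula
$$AU(t)A=AT(t)A+\int_0^tAU(t-t')K_RT(t')A\,dt'$$
now shows that $AU(t)A$ is compact for $t>0$. Next,
$$S(t)=U(t)+\int_0^tU(t-t')AU(t')\,dt'+\int_0^t\!\!\int_0^{t'}U(t-t')\,AU(t'-t'')A\,S(t'')\,dt''dt'.$$
The last term is compact, and the first two have norm at most $C(1+t)e^{-\lambda_0t}$. Hence $\omega_{\rm ess}\le-\lambda_0$.

The same bound holds on $Y=X^c_k\cap\{\mathcal M=0\}$ and on $Y=L^1_k\cap\{\mathcal M=0\}$, since these subspaces are invariant and complemented.

**Step 2: Eigenvalues.** Let $z$ be a spectral value of the generator on $Y$, with $\operatorname{Re}z>-\lambda_0$. There is a continuous functional $\Psi\ne0$ on $Y$ with $\Psi\circ S(t)=e^{zt}\Psi$.

By Fejér's theorem, $\Psi$ does not vanish on all the functions $e^{i\xi\cdot x}y(p)$ of $Y$, for some $\xi\in2\pi\mathbb Z^3$. On this mode, $\Psi$ is given by $\int\varphi y\,dp$ with $\varphi\neq0$ and $|\varphi|\le Cw_k$. When $\xi=0$, we choose $\varphi$ orthogonal to $1,p,p^0$ in $L^2(J)$. Differentiating at $t=0$ gives
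$$\int\varphi\,(z+i\xi\cdot\hat p-L)y\,dp=0\tag{4.3}$$
for all $y\in L^1_{k+\gamma}$, subject to $\mathcal M(y)=0$ if $\xi=0$.

The choice $y=J\bar\varphi$ is admissible. By (1.3),
$$\operatorname{Re}z\int J|\varphi|^2=-\mathcal D(\varphi).$$
Suppose that $\operatorname{Re}z\ge0$. Then $\varphi$ is a combination of $1,p,p^0$, by Lemma 3.5. This is impossible for $\xi=0$. For $\xi\ne0$, (4.3) gives $(z+i\xi\cdot\hat p)\varphi=0$ almost everywhere, which is impossible too.

So $\operatorname{Re}z<0$, and $S$ has a negative growth bound on $Y$. On the homogeneous subspace, only $\xi=0$ occurs, and $\operatorname{Re}z\le-\lambda_*$.

We also have $\lambda_*\le\nu_0$. To see this, let $\varphi=\mathbf 1_V$, where $V$ is a small ball about a point $p_1$. Continuity of the kernel in $L^1$ gives $\int\varphi K(J\varphi)=o(|V|)$. The projection of $\varphi$ on $1,p,p^0$ has squared norm $O(|V|^2)$, and subtracting it does not change $\mathcal D$. Shrinking $V$ yields $\lambda_*\le\nu(p_1)$.

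When $a>0$, we may let $\lambda_0\uparrow\nu_0$. The homogeneous growth bound is then at most $-\lambda_*$.

**Step 3: Conclusion.** Let $\lambda$ be as in the statement, and let the data take values in $X^c_k$. By Step 2 and Duhamel's formula,
$$\int e^{\lambda t}\|h\|_k\,dt\le C\,\mathcal I_\lambda(h_0,\Sigma).$$
Applying (4.2) with source $Ah+\Sigma$ gives the result.

For data in $X_k$, mollify in $x$. This commutes with (2.1), preserves $\mathcal M$, and does not increase the norms. Fatou's lemma then gives the estimate for $h$. ∎

## 5. The nonlinear equation near homogeneous states

### 5.1. Positivity and uniqueness

The following argument goes back to Di Blasio [10].

**Lemma 5.1.** *Let $k\ge1$. Every solution of (1.1) with $F_0\ge0$ is nonnegative and conserves $\mathcal M$. Two such solutions satisfy*
$$\iint|F-\tilde F|(t)\,p^0\le\exp\Big(16\int_0^t\|F+\tilde F\|_{1+\gamma}\Big)\iint|F_0-\tilde F_0|\,p^0 .\tag{5.1}$$

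*Proof.* By (3.5), the gain and loss terms are integrable against $p^0$. This justifies the conservation laws and the computations below. Since $b$ is even, $\int b\,p'^0\,d\omega=(p^0+q^0)/2$.

Write $F=F_+-F_-$. Along characteristics, the derivative of $F_-$ is at most
$$2Q^+(F_+,F_-)-\nu_{F_+}F_-+\nu_{F_-}F_- .$$
Hence
$$\frac d{dt}\iint F_-\,p^0\le\iiint B\,F_-(p)\,|F|(q)\,q^0\le16\|F\|_{1+\gamma}\iint F_-\,p^0 ,$$
and Gronwall's lemma gives $F_-=0$.

The difference $D=F-\tilde F$ has source $Q(D,F+\tilde F)$. As $F+\tilde F\ge0$, the same cancellation gives
$$\frac d{dt}\iint|D|\,p^0\le\iiint B\,|D|(p)\,(F+\tilde F)(q)\,q^0 .$$
This yields (5.1). ∎

### 5.2. Local existence

**Lemma 5.2.** *Let $k>1$ and $0\le\bar f\in L^1_k$, $\bar f\ne0$. There are $r,\tau>0$ such that every $F_0$ with $\|F_0-\bar f\|_k\le r$ generates a solution on $[0,\tau]$. This solution is a Lipschitz function of $F_0$ for the norm $\mathcal N_0$. It is homogeneous if $F_0$ is.*

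*Proof.* By (3.3), there is $c>0$ such that $G=\bar f\mathbf 1_{p^0\le n}$ satisfies $\nu_G\ge cw_\gamma$ for all large $n$. So the constant $C_0$ in (4.2), with $\lambda=0$, does not depend on $n$.

Put $\rho=(8C_0C_Q)^{-1}$ and $r=\rho/(8C_0)$. Fix $n$ so large that $\|G-\bar f\|_k\le r$. Then choose $\tau$ so that
$$\tau C_0\|A\|\le\tfrac14,\qquad\tau C_0\|Q(G,G)\|_k\le\tfrac\rho4 .$$

The function $h=F-G$ must solve (4.1) with datum $F_0-G$ and source $Ah+Q(G,G)+Q(h,h)$. By (4.2) and (3.5), the associated map sends the ball $\{\mathcal N_0\le\rho\}$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point has the stated properties. ∎

### 5.3. Global existence near equilibrium

*Proof of Theorem 2.3, case 1.* For $\eta$ small, the inverse function theorem gives $J$ with $\mathcal M(J)=\mathcal M(F_0)$ and $\|J-\bar J\|_{k+\gamma}\le C\eta$. The function $h=F-J$ must solve
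$$\partial_th+\hat p\cdot\nabla_xh=2Q(\bar J,h)+\Sigma(h),\qquad\Sigma(h)=2Q(J-\bar J,h)+Q(h,h).$$
Both $h_0$ and $\Sigma(h)$ lie in the kernel of $\mathcal M$. Moreover
$$\int e^{\lambda t}\|\Sigma(h)\|_k\,dt\le C\big(\eta+\mathcal N_\lambda(h)\big)\mathcal N_\lambda(h),$$
with the corresponding bound for differences.

By Theorem 2.1 for $\bar J$, the solution map is a contraction on the ball $\{\mathcal N_\lambda\le C'\|h_0\|_k\}$, for a suitable $C'$ and small $\eta$. Lemma 5.1 gives positivity and uniqueness. ∎

## 6. The homogeneous equation for large data

This section proves Theorem 2.2. We write $m_\ell=\|f\|_\ell$ and $\mathcal M(f_0)=(N,P,E)$.

### 6.1. Global existence and moments

**Lemma 6.1.** *The solution is global, and*
$$m_k'\le C-c\,m_{k+\gamma},\tag{6.1}$$
*where $c,C>0$ depend only on $\sigma,k,N,E$. If $a>0$, then for each $\ell$ we have $m_\ell(t)\le C(\sigma,\ell,N,E)$ for all $t\ge1$.*

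*Proof.* Combine Lemma 3.2 and (3.1) with the inequality $(x+y)^k\le x^k+y^k+C(x^{k-1}y+xy^{k-1})$. This gives
$$m_k'\le-(1-\kappa_k)\int\nu_f\,w_kf+C\,m_{k-1+\gamma}\,m_{1+\gamma}.$$
At least half of the mass lies in $\{q^0\le2E/N\}$. By (3.2), it follows that $\int\nu_fw_kf\ge c\,m_{k+\gamma}-C$.

Interpolating between $m_1=E$ and $m_{k+\gamma}$, we get
$$m_{k-1+\gamma}\,m_{1+\gamma}\le C\,m_{k+\gamma}^\vartheta,\qquad\vartheta=\frac{\max(\gamma,\;k-2+2\gamma)}{k-1+\gamma}.$$
Here $\vartheta<1$ because $k>1$ and $\gamma<1$. Young's inequality gives (6.1).

On a bounded interval, (6.1) controls $\mathcal N_0(f)$. By (3.5), $f$ then has a limit in $L^1_k$ at the right endpoint, and Lemma 5.2 extends it. So the solution is global.

Let $a>0$. Then $f(t)\in L^1_{k+\gamma}$ for almost every $t$. We restart from such a time with $k+\gamma$ in place of $k$, and use uniqueness. By induction, all moments are finite for $t>0$. Finally, (6.1) and Jensen's inequality give $m_\ell'\le C-c\,m_\ell^{1+\gamma/\ell}$ for $\ell>1$. This bounds $m_\ell(t)$ for $t\ge1$ independently of the datum. ∎

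In Subsections 6.2 and 6.3 we assume that $k\ge3$ if $a>0$. Let
$$\mathcal S=\{0\le f\in L^1_k:\ \mathcal M(f)=(N,P,E),\ m_k\le M\},$$
with the distance of $L^1_1$. This set is closed. For $M$ large it is invariant, by (6.1). By (5.1), the equation defines a continuous semiflow $\Theta_t$ on it.

### 6.2. A compact attractor

**Lemma 6.2.** *There is $c_0>0$ such that $\nu_f\ge c_0$ for all $f\in\mathcal S$.*

*Proof.* For large $p$, this follows from (3.2). Suppose that $\nu_{f_n}(p_n)\to0$ with $f_n\in\mathcal S$ and $p_n\to p$.

Since $k>1$, a subsequence of $f_n$ converges weakly to a measure $\mu$ with the same $(N,P,E)$. It satisfies $\int B(p,q)\,d\mu(q)=0$. Thus $\mu=N\delta_p$ and $E^2-|P|^2=N^2$. But for an integrable function,
$$E^2-|P|^2=\iint\langle\mathbf p,\mathbf q\rangle ff_*>N^2 .\qquad∎$$

**Proposition 6.3.** *There is a nonempty compact set $\mathcal C\subset\mathcal S$, with $\Theta_t\mathcal C=\mathcal C$ for all $t\geq0$, that attracts $\mathcal S$ uniformly. Moreover $f\le Cw_\gamma$ for all $f\in\mathcal C$.*

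*Proof.* Let $f(t)=\Theta_tf_0$ and
$$e_{t',t}=\exp\Big(-\int_{t'}^t\nu_f\Big)\le e^{-c_0(t-t')} .$$
Insert Duhamel's formula into the first argument of its own gain term. This gives $f=r+u$, with
$$r(t)=e_{0,t}f_0+\int_0^te_{t',t}\,Q^+\big(e_{0,t'}f_0,f(t')\big)\,dt',$$
$$u(t)=\int_0^t\!\!\int_0^{t'}e_{t',t}\,Q^+\Big(e_{t'',t'}\,Q^+\big(f(t''),f(t'')\big),f(t')\Big)\,dt''dt' .$$
By (3.4), $\|r(t)\|_1\le C(1+t)e^{-c_0t}$.

**Step 1: Compactness.** We show that the functions $u(t)$, for $t\ge0$ and $f_0\in\mathcal S$, form a relatively compact set.

Write $u(t)$ as the integral of
$$e_{t',t}\,Q^+\big(e_{t'',t'}\,Q^+(\delta_{p_1},\delta_{p_2}),\delta_q\big)\tag{6.2}$$
against $f(t'',p_1)f(t'',p_2)f(t',q)$. The mass of (6.2) is at most $Ce^{-c_0(t-t'')}(p_1^0p_2^0q^0)^{2\gamma}$. So restricting to $t-t''\le T$ and $p_1^0,p_2^0,q^0\le R$ causes an error in $L^1$ of at most
$$C(1+T)e^{-c_0T}+CR^{2\gamma-k}.$$

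The functions $\nu_f$, $f\in\mathcal S$, are locally equicontinuous, by continuity of $B$, (3.1) and the energy bound. In the restricted region, the factors $e$ thus range over a relatively compact subset of $C(\mathbb R^3;[0,1])$. By Lemma 3.4, (6.2) ranges over a relatively compact subset of $L^1$. The restricted integral lies in a fixed multiple of the closed convex hull of this set and $0$, which is compact.

Hence the $u(t)$ are totally bounded in $L^1$. They are also totally bounded in $L^1_1$, since $0\le u\le f$ and $m_k\le M$.

It follows that every sequence $\Theta_{t_n}f_n$, with $f_n\in\mathcal S$ and $t_n\to\infty$, has a convergent subsequence. Let $\mathcal C$ be the set of all such limits. As for any asymptotically compact semiflow, $\mathcal C$ is nonempty, compact and invariant, and it attracts $\mathcal S$.

**Step 2: The pointwise bound.** Each point of $\mathcal C$ lies on an orbit $(f(t))_{t\in\mathbb R}$ contained in $\mathcal C$. Apply the decomposition from time $-T$, and let $T\to\infty$. By (3.6),
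$$f(t,p)\le C+C\int_{-\infty}^te^{-c_0(t-t')}\int_{|p-q|\le1}\frac{w_\gamma(q)f(t',q)}{|p-q|}\,dq\,dt' .$$
Insert this inequality once into its own right side. We have $w_\gamma(q)\le2w_\gamma(p)$ for $|p-q|\le1$, and
$$\sup_{p,q_1}\int_{|p-q|\le1}\frac{dq}{|p-q|\,|q-q_1|}<\infty .$$
Together with $m_\gamma\le E$, this yields $f\le Cw_\gamma$. ∎

### 6.3. The H-theorem on the attractor

**Proposition 6.4.** *The set $\mathcal C$ consists of a single Jüttner distribution $J$. In particular,*
$$\sup_{f_0\in\mathcal S}\|\Theta_tf_0-J\|_1\to0\qquad\text{as }t\to\infty .$$

*Proof.* Let $H(f)=\int f\log f$. On $\mathcal C$,
$$f|\log f|\le Cf\sqrt{p^0}+Ce^{-\sqrt{p^0}/2},$$
and $f$ is locally bounded, uniformly. So $H$ is finite and continuous on $\mathcal C$.

Let $f(t)$ be an orbit in $\mathcal C$. For $0<\delta<\frac12$, put $f_\delta=f+\delta e^{-p^0}$, so that $|\log f_\delta|\le C(|\log\delta|+p^0)$. Set $X=ff_*$ and $Z=f_\delta(f_\delta)_*$. The chain rule and the collision symmetries give
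$$H(f_\delta(1))-H(f_\delta(0))=-\frac14\int_0^1\!\!\int Bb\,(X'-X)\log\frac{Z'}Z .$$

We have $|\log(Z'/Z)|\le C(|\log\delta|+p^0+q^0)$ and $\iint B(Z-X)(p^0+q^0)\le C\delta$. So replacing $X'-X$ by $Z'-Z$ costs $O(\delta|\log\delta|)$. The integrand is then nonnegative, and Fatou's lemma yields
$$H(f(1))+\frac14\int_0^1\!\!\int Bb\,(X'-X)\log\frac{X'}X\le H(f(0)).\tag{6.3}$$
The integrand is understood to be $0$ where $X=X'$, and $+\infty$ where exactly one of them vanishes.

Choose the orbit so that $f(1)$ maximizes $H$ on $\mathcal C$. By (6.3), $X'=X$ almost everywhere for almost every time. By Lemma 3.5, $f(t)$ is a Jüttner distribution $J$ at some time $t<1$. Since $J$ is stationary, $f(1)=J$.

Every $f\in\mathcal C$ has the same conserved quantities as $J$, so
$$\int f\log\frac fJ=H(f)-H(J)\le0 .$$
This forces $f=J$. ∎

### 6.4. Exponential convergence

*Proof of Theorem 2.2, claims 1 and 2.* First let $f_0\in\mathcal S$, and let $\lambda$ be any rate allowed by Theorem 2.1 for homogeneous data. The function $h=f-J$ solves (2.1) with $\Sigma=Q(h,h)$, and $\mathcal M(h)=0$.

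Given $\varepsilon>0$, Proposition 6.4 provides $T$, depending only on $\mathcal S$ and $\varepsilon$, such that $\|h(t)\|_\gamma\le\varepsilon$ for $t\ge T$. By (3.4),
$$\|Q(h,h)\|_k\le C\varepsilon\|h\|_{k+\gamma}\qquad(t\ge T).$$
Take $T$ as the origin of time. On any bounded interval, where $\mathcal N_\lambda(h)$ is finite, Theorem 2.1 gives
$$\mathcal N_\lambda(h)\le C\|h(T)\|_k+C\varepsilon\,\mathcal N_\lambda(h).$$
For $\varepsilon$ small we absorb the last term. Therefore $\|f(t)-J\|_k\le Ce^{-\lambda t}$ for all $t\ge0$, uniformly for $f_0\in\mathcal S$.

For $a=0$, this is claim 1. For $a>0$, Lemma 6.1 places $f(1)$ in a set $\mathcal S$ with any prescribed exponent $k\ge3$, and with $M$ depending only on $\sigma,k,N,E$. This gives claim 2. It also gives claim 1, since (6.1) bounds the original moment on $[0,1]$. ∎

### 6.5. Necessity of the moment condition

*Proof of the converse in Theorem 2.2.* When $a=0$ we have $B\le4$, and $Q$ is a bounded bilinear map on $L^1_1$. By Lemma 5.1 and conservation of energy, there is a unique global solution.

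Let $\psi=(p^0-R)_+$. We have $\psi'+\psi'_*\ge(p^0+q^0-2R)_+$. Considering separately the cases where none, one or both of $p^0,q^0$ exceed $R$, we get
$$\psi'+\psi'_*-\psi-\psi_*\ge-R\,(\mathbf 1_{p^0>R}+\mathbf 1_{q^0>R}).$$
Thus $\int Q(f,f)\psi\ge-4NR\int_{p^0>R}f$.

If $R$ depends on time and $R'=-4NR$, then $\int f\psi$ is nondecreasing. Consequently, for all $R\ge1$ and $t\ge0$,
$$\int f_0\,\big(p^0-Re^{4Nt}\big)_+\le\int f(t)\,(p^0-R)_+\le\|f(t)-J\|_1+\int J\,(p^0-R)_+ .$$

Take $R=1+t$. Under the hypothesis, the right side decays exponentially in $t$. Hence there is $\epsilon>0$ such that
$$\int f_0\,(p^0-\rho)_+\le C\rho^{-\epsilon}\qquad(\rho\ge1).$$
Multiply by $\rho^{k-2}$, with $1<k<1+\epsilon$, and integrate over $\rho\ge1$. This gives $f_0\in L^1_k$. ∎

## 7. The inhomogeneous equation far from equilibrium

It remains to prove cases 2 and 3 of Theorem 2.3. Let $\bar f$ be the homogeneous solution with datum $\bar f_0$, where $\bar f_0=\int W\,dx$ in case 3. Let $\bar J$ be its limit, and let $\eta_1$ be the radius given by case 1 for $\bar J$.

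It suffices to construct $F$ up to a time $T$ at which $\|F(T)-\bar J\|_k\le\eta_1$. Positivity and uniqueness then follow from Lemma 5.1.

### 7.1. Weakly inhomogeneous data

*Proof of case 2.* By Theorem 2.2, choose $T$ with $\|\bar f(T)-\bar J\|_k\le\eta_1/2$.

The arc $\bar f([0,T])$ is compact in $L^1_k$. Cover it by finitely many of the balls of Lemma 5.2, taken with half their radii. This gives a radius, an existence time and a Lipschitz constant that are valid around every point of the arc.

Applying the lemma finitely many times, we find that for $\eta$ small the solution exists on $[0,T]$, with
$$\|F(t)-\bar f(t)\|_k\le C\|F_0-\bar f_0\|_k .$$
We conclude by taking $C\eta\le\eta_1/2$. ∎

### 7.2. Data with a short period

*Proof of case 3.* Here $a=0$, so $Q$ is a bounded bilinear map on $X_k$. Define
$$o_n(t,x,p)=\exp\Big(-\int_0^t\nu_{\bar f}\Big)\,(W-\bar f_0)\big(n(x-t\hat p),p\big),\qquad G_n=\bar f+o_n .$$
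By Lemma 6.2, $\|o_n(t)\|_k\le Ce^{-c_0t}$ uniformly in $n$. We can thus fix $T$ with $\|G_n(T)-\bar J\|_k\le\eta_1/2$ for all $n$.

Moreover $G_n(0)=F_0$, and
$$\partial_tG_n+\hat p\cdot\nabla_xG_n=Q(G_n,G_n)-\Sigma_n,$$
$$\Sigma_n=2Q^+(\bar f,o_n)+Q^+(o_n,o_n)-G_n\nu_{o_n}.$$
The norms $\|\Sigma_n(t)\|_k$ are uniformly bounded. We claim that they tend to $0$ for each $t>0$.

By (3.4) and density, we may replace $\bar f(t)$ by a function in $C_c$, and $W-\bar f_0$ by a finite sum of modes $\phi(p)e^{i\xi\cdot x}$ with $\phi\in C_c$ and $\xi\ne0$. Each term of $\Sigma_n$ is then a factor of modulus one times
$$\int_{\mathbb R^3\times\mathbb S^2}\chi(p,q,\omega)\,e^{-int\Phi}\,d\omega\,dq ,$$
where $\chi$ is bounded, compactly supported and independent of $n$. The phase is
$$\Phi=\xi_1\cdot\hat p'+\xi_2\cdot\hat q'\qquad\text{or}\qquad\Phi=\xi_1\cdot\hat p+\xi_2\cdot\hat q,\qquad\text{with }\xi_2\ne0 .$$

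For fixed $p$, the phase is real analytic on the connected set $\{q\ne p\}\times\mathbb S^2$. It is not constant, as one sees by taking $\omega=\omega_0$. Its critical set is therefore null, and it pushes $\chi$ forward to an integrable function on $\mathbb R$. By the Riemann–Lebesgue lemma, the integral tends to $0$ for each $p$. Dominated convergence proves the claim, and also gives $\int_0^T\|\Sigma_n\|_k\,dt\to0$.

The difference $h=F-G_n$ must solve
$$\partial_th+\hat p\cdot\nabla_xh=2Q(G_n,h)+Q(h,h)+\Sigma_n,\qquad h(0)=0 .$$
Free transport is an isometry of $X_k$, and $G_n$ is bounded in $X_k$ uniformly in $n$. Picard iteration and Gronwall's lemma show that, for large $n$, the solution exists on $[0,T]$ with
$$\sup_{t\le T}\|h(t)\|_k\le C\int_0^T\|\Sigma_n\|_k\,dt\le\frac{\eta_1}2 .$$
This completes the proof of Theorem 2.3. ∎

## References

[1] F. Abrahamsson, Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation, *Comm. Partial Differential Equations* 24 (1999).

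[2] H. Andréasson, Regularity of the gain term and strong $L^1$ convergence to equilibrium for the relativistic Boltzmann equation, *SIAM J. Math. Anal.* 27 (1996).

[3] L. Arkeryd, Stability in $L^1$ for the spatially homogeneous Boltzmann equation, *Arch. Ration. Mech. Anal.* 103 (1988).

[4] L. Arkeryd, R. Esposito, M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, *Comm. Math. Phys.* 111 (1987).

[5] A. V. Bobylev, I. M. Gamba, V. Panferov, Moment inequalities and high-energy tails for Boltzmann equations with inelastic interactions, *J. Stat. Phys.* 116 (2004).

[6] M. Briant, E. S. Daus, The Boltzmann equation for a multi-species mixture close to global equilibrium, *Arch. Ration. Mech. Anal.* 222 (2016).

[7] T. Carleman, Sur la théorie de l'équation intégrodifférentielle de Boltzmann, *Acta Math.* 60 (1933).

[8] E. A. Carlen, X. Lu, Fast and slow convergence to equilibrium for Maxwellian molecules via Wild sums, *J. Stat. Phys.* 112 (2003).

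[9] C. Cercignani, G. M. Kremer, *The Relativistic Boltzmann Equation: Theory and Applications*, Birkhäuser, 2002.

[10] G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, *Comm. Math. Phys.* 38 (1974).

[11] M. Dudyński, M. L. Ekiel-Jeżewska, On the linearized relativistic Boltzmann equation I, *Comm. Math. Phys.* 115 (1988).

[12] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[13] R. T. Glassey, W. A. Strauss, Asymptotic stability of the relativistic Maxwellian, *Publ. Res. Inst. Math. Sci.* 29 (1993).

[14] M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of non-symmetric operators and exponential H-theorem, *Mém. Soc. Math. Fr.* 153 (2017).

[15] J. W. Jang, R. M. Strain, Asymptotic stability of the relativistic Boltzmann equation without angular cut-off, *Ann. PDE* 8 (2022).

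[16] J. W. Jang, R. M. Strain, S.-B. Yun, Propagation of uniform upper bounds for the spatially homogeneous relativistic Boltzmann equation, *Arch. Ration. Mech. Anal.* 241 (2021).

[17] H. Lee, E. Nungesser, J. Stalker, P. Tod, The massless Boltzmann equation in Minkowski spacetime, arXiv:2606.30437.

[18] X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation, Part II: Rate of convergence to the equilibrium, *J. Differential Equations* 258 (2015).

[19] S. Mischler, B. Wennberg, On the spatially homogeneous Boltzmann equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 16 (1999).

[20] C. Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, *Comm. Math. Phys.* 261 (2006).

[21] A. Ja. Povzner, On the Boltzmann equation in the kinetic theory of gases, *Mat. Sb.* 58 (1962).

[22] A. Sard, The measure of the critical values of differentiable maps, *Bull. Amer. Math. Soc.* 48 (1942).

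[23] R. M. Strain, Asymptotic stability of the relativistic Boltzmann equation for the soft potentials, *Comm. Math. Phys.* 300 (2010).

[24] R. M. Strain, Coordinates in the relativistic Boltzmann theory, *Kinet. Relat. Models* 4 (2011).

[25] R. M. Strain, M. Taylor, R. Velozo Ruiz, Future global stability of Maxwell–Jüttner equilibria and vacuum for the massless Boltzmann equation on FLRW spacetimes, arXiv:2606.00175.

[26] R. M. Strain, S.-B. Yun, Spatially homogeneous Boltzmann equation for relativistic particles, *SIAM J. Math. Anal.* 46 (2014).

[27] I. Vidav, Spectra of perturbed semigroups with applications to transport theory, *J. Math. Anal. Appl.* 30 (1970).

[28] J. Voigt, On the convex compactness property for the strong operator topology, *Note Mat.* 12 (1992).

[29] Y. Wang, Global well-posedness of the relativistic Boltzmann equation, *SIAM J. Math. Anal.* 50 (2018).
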